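\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{\mathsf{tr}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pinching and rigidity of $2k$-Einstein structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a compact $2k$-Einstein manifold is a spherical space form if its curvature operator is positively pinched by a universal constant, independent of $k$ and of the dimension $n>2k$. If $n\geq Nk^2$, with $N$ universal, and the $2k$-Einstein constant is nonzero, a nonnegative curvature operator already forces local symmetry. Under these conditions, or their negative counterparts, the moduli space is locally finite dimensional. Moreover, structures with negatively pinched curvature operator are rigid, and so are irreducible locally symmetric spaces of noncompact type with $n\geq Nk^2$.
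\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout this paper $X$ is a closed connected manifold of dimension $n$, and $k$ is an integer with $4\leq 2k<n$. We work in the algebra of double forms \cite{L1}, \cite{L2}, that is, of sections of $\Lambda T^*X\otimes\Lambda T^*X$, multiplied by taking the exterior product in each factor. A metric $g$ has bidegree $(1,1)$ and its curvature tensor $R=R_g$ has bidegree $(2,2)$. The adjoint of multiplication by $g$ is the contraction $c$. Thus $cR$ is the Ricci tensor, $s=c^2R$ is the scalar curvature, and the unit sphere has $R=g^2/2$. We also regard $R$ as the curvature operator on $2$-forms.

The metric is called {\em $2k$-Einstein} if
$$
{\mathcal R}^{(2k)}_g:=c^{2k-1}R^k=\lambda g .
$$
Since $n>2k$, the function $\lambda$ is then constant. These metrics are the critical points, at fixed volume, of the Einstein-Hilbert-Lovelock functional
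$$
{\mathcal A}^{(2k)}(g)=\frac1{(2k)!}\int_X c^{2k}R^k\,\nu_g;
$$
see \cite{L2}. The value $k=1$ would give Einstein metrics. For $k\geq2$ the equation is fully nonlinear, and it need not be elliptic in any gauge.

\begin{definition}
Let $g$ be $2k$-Einstein of unit volume and let ${\mathcal L}^{(2k)}_g=\dot{\mathcal R}^{(2k)}_g-\lambda$, where the dot denotes linearization. The space of {\em essential infinitesimal deformations} of $g$ is the space of symmetric $2$-tensors
$$
\mathfrak D^{(2k)}_{[g]}=\Big\{h;\ {\mathcal L}^{(2k)}_gh=0,\ \ \delta_gh=0,\ \ \int_X\tr h\,\nu_g=0\Big\},
$$
where $\delta_g$ is the divergence. The {\em pre-moduli space} ${\mathcal E}_{2k}(X)_g$ consists of the $2k$-Einstein metrics in Ebin's slice $\mathfrak S_g$ of unit volume metrics through $g$ \cite{E}, taken in a fixed Sobolev class $H^r$ with $r>n/2+3$. We say that $g$ is {\em rigid} if it is isolated in ${\mathcal E}_{2k}(X)_g$.
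\end{definition}

The deformation theory of these metrics was begun by de Lima and Santos \cite{dLS}. They considered the subspace $\mathfrak M^{(2k)}_{[g]}\subset\mathfrak D^{(2k)}_{[g]}$ defined by $\tr h=0$, and proved that it is finite dimensional at non-flat space forms and trivial at spherical ones, which are moreover rigid. They also asked for an ellipticity criterion, with a view to pinched manifolds and symmetric spaces. Ca\'ula, de Lima and Santos \cite{CLS} extended the finiteness result to $2k$-Einstein metrics for which $R^{k-1}$ is a nonzero constant multiple of $g^{2k-2}$, and proved rigidity for a subclass containing the hyperbolic space forms. Such metrics are necessarily Einstein, and for $k=2$ they have constant curvature.

These results are local. For Einstein metrics there are also global ones, starting with Berger's pinching theorem \cite{Be} and Tachibana's theorem on the curvature operator \cite{T}; see \cite{Br} and \cite{LP} for later developments. For $k\geq 2$, Labbi \cite{L3} and Fu and Lu \cite{FL} have obtained theorems of Tachibana type under stronger equations, such as $cR^k=\lambda g^{2k-1}$, which make $R^k$ harmonic. Here we assume only the $2k$-Einstein equation, together with one of the following curvature conditions.

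\begin{definition}\label{cond}
Given $\eta\in(0,1)$ and $N\geq 8$, consider these conditions on $R$, to hold at each point of $X$. The number $\mu>0$ may depend on the point.
\begin{itemize}
\item[(A)] The eigenvalues of the curvature operator lie in $[(1-\eta)\mu,\mu]$.
\item[(B)] The sectional curvatures lie in $[(1-\eta')\mu,\mu]$, where $\eta'=\eta\min\{1,\sqrt n/k\}$.
\item[(C)] The curvature operator is nonnegative, $\lambda\neq0$ and $n\geq Nk^2$.
\end{itemize}
\end{definition}

We prove that there are {\em universal} constants $\eta$ and $N$, depending on neither $n$ nor $k$, for which the four theorems below hold. In each of them $(X,g)$ is a closed $2k$-Einstein manifold.

\begin{theorem}\label{main}
If $R$ satisfies {\rm (A)} or {\rm (B)} then $(X,g)$ is a spherical space form.
\end{theorem}

Thus the isolation of spherical space forms in \cite{dLS} becomes a global uniqueness statement, valid for all $n>2k$. In large dimensions no pinching is needed.

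\begin{theorem}\label{main2}
If $R$ satisfies {\rm (C)} then $(X,g)$ is locally symmetric. If in addition the curvature operator is positive at some point then $(X,g)$ is a spherical space form.
\end{theorem}

The assumption $\lambda\neq0$ cannot be dropped: the product of a flat torus with any manifold of dimension less than $2k$ has $R^k=0$. Also, every irreducible symmetric space of compact type with $n\geq Nk^2$ satisfies (C); see Remark \ref{sym}.

The next result contains the finiteness theorem of \cite{dLS} and allows both signs of the curvature.

\begin{theorem}\label{main3}
If $R$ or $-R$ satisfies one of {\rm (A)}, {\rm (B)}, {\rm (C)} then $\mathfrak D^{(2k)}_{[g]}$, and hence $\mathfrak M^{(2k)}_{[g]}$, is finite dimensional. Near $g$, the space ${\mathcal E}_{2k}(X)_g$ is a real analytic subset of a finite dimensional analytic manifold with tangent space $\mathfrak D^{(2k)}_{[g]}$ at $g$.
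\end{theorem}

Finally, we have an analogue of Koiso's rigidity theorem \cite{K1}.

\begin{theorem}\label{main4}
The space $\mathfrak D^{(2k)}_{[g]}$ is trivial, and $g$ is rigid, in each of the following cases:
\begin{enumerate}
\item $-R$ satisfies {\rm (A)};
\item $-R$ satisfies {\rm (C)} and the sectional curvature is negative;
\item $(X,g)$ is a locally irreducible, locally symmetric space of noncompact type and $n\geq Nk^2$.
\end{enumerate}
\end{theorem}

All four theorems rest on a pointwise criterion in the spirit of Cordes \cite{Co}. Let $W$ be the Weyl tensor and $(cR)_0$ the trace-free Ricci tensor. If
\begin{equation}\label{theta}
\theta(R):=\frac{k\,\big(|W|+|(cR)_0|\big)}{|s|}
\end{equation}
is below a universal constant, then every curvature tensor annihilated by the linearized equation has small Ricci part (Proposition \ref{cordes}). The two main points are to prove this uniformly in $k$, and to deduce the smallness of $\theta(R)$ from (A) or (C). The latter is not a consequence of the curvature bounds alone, and uses the $2k$-Einstein equation.

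\section{Some preliminary facts}

This section is algebraic. Let $V$ be a Euclidean space of dimension $n$ with orthonormal basis $\{e_i\}$. The symbol $O(x)$ denotes a quantity whose norm is at most a numerical constant times $x$. This constant never depends on $n$ or $k$.

We declare the double forms $e_I\otimes e_J$ orthonormal and identify $(p,p)$-forms with endomorphisms of $\Lambda^pV$. Then $g^p/p!$ is the identity, $|\omega|$ is the Hilbert-Schmidt norm and $\tau(\omega)=c^p\omega/p!$ is the trace. We write $\|\omega\|$ for the operator norm. Juxtaposition of double forms is the exterior product, and $\circ$ is composition. Transposition preserves products and $\tau$. Since $(\alpha\otimes\alpha)(\beta\otimes\beta)=(\alpha\wedge\beta)\otimes(\alpha\wedge\beta)$, products of nonnegative forms are nonnegative. A double form $\omega$ is {\em trace-free} if $c\omega=0$; this includes the scalars.

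Let $\eps_\alpha$ be exterior multiplication by $\alpha\in\Lambda^dV$, and let $\iota_x=\eps_x^*$ for $x\in V$. The anticommutation relations imply Wick's formula
\begin{equation}\label{wick}
\eps_\alpha\eps_\alpha^*=\sum_I(-1)^{d-|I|}\eps_{\iota_I\alpha}^*\eps_{\iota_I\alpha},
\end{equation}
where $I$ runs over increasing multi-indices. The same formula holds with $\eps$ and $\eps^*$ interchanged.

For a symmetric form $B=\sum_a b_a\,\alpha_a\otimes\alpha_a$ we set $\hat B=\sum_a b_a\eps_{\alpha_a}\eps_{\alpha_a}^*$, an operator on $\Lambda V$ which is nonnegative if $B$ is. If $u$ is a symmetric $(1,1)$-form then $\hat u$ is the derivation induced by $u$, and equals $g^{p-1}u/(p-1)!$ on $\Lambda^pV$. Both $\omega\mapsto\hat u\circ\omega$ and $F_u(\omega)=\hat u\circ\omega+\omega\circ\hat u$ are derivations of the algebra of double forms.

Let $\omega$ be a $(p,p)$-form and $B$ a symmetric $(2,2)$-form. From (\ref{wick}) and $\tau(\omega\,(\alpha\otimes\alpha))=\langle\omega,\eps_\alpha^*\eps_\alpha\rangle$ we get
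\begin{gather}
\tau(\omega u)=\tau(\omega)\tr u-\langle\omega,\hat u\rangle,\qquad \tau(\omega g)=(n-p)\tau(\omega),\label{one}\\
\tau(\omega B)=\langle\omega,M_B\rangle,\qquad M_B=\tau(B)-\widehat{cB}+\hat B.\label{two}
\end{gather}
Since $(p-1)!\langle\omega,\hat u\rangle=\langle c^{p-1}\omega,u\rangle$, an algebraic curvature tensor $R$ is $2k$-Einstein if and only if
\begin{equation}\label{ein}
\langle R^k,\hat u\rangle=\frac{2k}n\,\tau(R^k)\tr u\qquad\mbox{for all symmetric }u,
\end{equation}
and then $\lambda=(2k)!\,\tau(R^k)/n$.

The following estimate is the source of uniformity in $k$. Counting contractions one by one would give a constant of order $(2r)!$, which is too large for our purposes. The device of controlling a cubic operator by its anticommutator is taken from Christiansen's work on fermionic two-body operators \cite{Ch}.

\begin{lemma}\label{fock}
Let $\alpha_1,\ldots,\alpha_r$ be trace-free bihomogeneous double forms, each of total degree at most $4$, whose product has bidegree $(p,p)$. Then
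$$
|\tau(\alpha_1\cdots\alpha_r)|\leq 20^r\,r!\,|\alpha_1|\cdots|\alpha_r|.
$$
\end{lemma}

\begin{proof}
Let $U=V\oplus\bar V$ be the sum of two copies of $V$, and identify $\alpha\otimes\beta$ with $\alpha\wedge\bar\beta\in\Lambda U$. On bihomogeneous elements, the product and the contraction correspond up to sign to $\wedge$ and to ${\mathsf c}=\sum_i\iota_{\bar e_i}\iota_{e_i}$. Put $\phi_\alpha=e^{\mathsf c}\eps_\alpha e^{-\mathsf c}$. Up to sign, $\tau(\alpha_1\cdots\alpha_r)$ is the scalar component of
$$
e^{\mathsf c}(\alpha_1\wedge\cdots\wedge\alpha_r)=\phi_{\alpha_1}\cdots\phi_{\alpha_r}1 .
$$
Let $b_d=b_d(m)$ be the best constant such that $|\phi_\alpha\Phi|\leq b_d|\alpha||\Phi|$ for all $\alpha\in\Lambda^dU$ with ${\mathsf c}\alpha=0$ and all $\Phi\in\Lambda^{\leq m}U$. Since $\phi_\alpha$ raises degrees by at most $d$, it suffices to show that $b_d\leq5(m+4)$ for $d\leq4$.

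For $x\in U$ we have $\phi_x=\eps_x+\iota_{Jx}$, where $Je_i=\bar e_i$ and $J\bar e_i=-e_i$. Hence
\begin{equation}\label{car}
\phi_x\phi_y+\phi_y\phi_x=0,\qquad\phi_x\phi_y^*+\phi_y^*\phi_x=2\langle x,y\rangle .
\end{equation}
Thus $b_0=1$ and $b_1\leq\sqrt2$.

Let $\{x_a\}$ be an orthonormal basis of $U$, let ${\mathsf c}\alpha=0$, and set $\alpha_{(a)}=\iota_{x_a}\alpha$. Then ${\mathsf c}\alpha_{(a)}=0$, $\sum_a|\alpha_{(a)}|^2=d|\alpha|^2$ and $\sum_ax_a\wedge\alpha_{(a)}=d\cdot\alpha$. Interior products commute with ${\mathsf c}$, and $\sum_a\iota_{Jx_a}\alpha_{(a)}=2{\mathsf c}\alpha=0$. Therefore
$$
d\cdot\phi_\alpha=\sum_a\eps_{x_a}\phi_{\alpha_{(a)}}+(-1)^{d-1}\sum_a\phi_{\alpha_{(a)}}\iota_{Jx_a}.
$$
We have $\sum_a|\iota_{Jx_a}\Phi|^2\leq m|\Phi|^2$. Dually, $|\sum_a\eps_{x_a}\Psi_a|^2\leq(m+d)\sum_a|\Psi_a|^2$ if all $\Psi_a$ lie in $\Lambda^{\leq m+d-1}U$. By the Cauchy-Schwarz inequality,
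\begin{equation}\label{rec}
b_d\leq2\sqrt{(m+d)/d}\;b_{d-1},
\end{equation}
and in particular $b_2\leq2\sqrt{m+2}$.

For $d=3$ we use a better bound. By (\ref{car}), formula (\ref{wick}) applies to the operators $\phi_x/\sqrt2$, and gives
$$
\phi_\alpha\phi_\alpha^*+\phi_\alpha^*\phi_\alpha=2\sum_a\phi_{\alpha_{(a)}}^*\phi_{\alpha_{(a)}}-4\sum_{|I|=2}\phi_{\iota_I\alpha}^*\phi_{\iota_I\alpha}+8|\alpha|^2 .
$$
Hence $b_3^2\leq6b_2^2+8\leq24m+56$. Finally, (\ref{rec}) yields $b_4\leq\sqrt{m+4}\,b_3\leq5(m+4)$.
\end{proof}

Every algebraic curvature tensor has an orthogonal decomposition
$$
R=W+gz+\frac\kappa2g^2,\qquad (cR)_0=(n-2)z,\qquad s=n(n-1)\kappa,
$$
with $W$ and $z$ trace-free. For $\kappa\neq0$ let $\theta=\theta(R)$ be as in (\ref{theta}).

\begin{lemma}\label{expand}
Assume that $\theta$ is below a suitable universal constant. Let $\alpha,\beta$ be as in Lemma \ref{fock}, with $\alpha\beta$ of bidegree $(p,p)$. If $1\leq l\leq k$ and $2l+p+j\leq n$ then
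\begin{equation}\label{first}
\tau(R^lg^j\alpha\beta)=\Big(\frac\kappa2\Big)^l\frac{(n-p)!}{(n-p-j-2l)!}\Big(\tau(\alpha\beta)+O(\theta)|\alpha||\beta|\Big).
\end{equation}
Moreover, if $u$ is a trace-free symmetric $(1,1)$-form then
\begin{equation}\label{second}
\tau(R^ku)=\Big(\frac\kappa2\Big)^k\frac{(n-1)!}{(n-1-2k)!}\Big(-\frac{2k\langle z,u\rangle}{(n-1)\kappa}+O(\theta^2)|u|\Big).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{one}) we may take $j=0$. Write $\nu=n-p$ and $(x)_m=x(x-1)\cdots(x-m+1)$. Expanding $R^l$ and removing the powers of $g$ by (\ref{one}), we obtain
$$
\tau(R^l\alpha\beta)=\Big(\frac\kappa2\Big)^l\frac{\nu!}{(\nu-2l)!}\sum_{m=0}^l\ \sum_{a+b=m}\frac{(l)_m}{(\nu)_{m+a}}\frac{(2/\kappa)^m}{a!\,b!}\,\tau(W^az^b\alpha\beta).
$$
Since $a\leq m\leq l\leq\nu/2$, we have $(l)_m/(\nu)_m\leq(l/\nu)^m$ and
$$
(\nu-m)_a\geq\big((\nu-m)/e\big)^a\geq(\nu/2e)^a.
$$
By Lemma \ref{fock}, the inner sum is therefore bounded in absolute value by
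$$
400(m+1)(m+2)\left[\frac{40\,l}{\nu|\kappa|}\Big(\frac{2e}\nu|W|+|z|\Big)\right]^m|\alpha||\beta|.
$$
As $p\leq4$ and $\nu\geq2$, we have $\nu\geq n/3$, so the bracket is $O(\theta)$. Summing over $m\geq1$ proves (\ref{first}). For (\ref{second}) we sum over $m\geq2$ and use $\tau(u)=\tau(Wu)=0$ and $\tau(zu)=-\langle z,u\rangle$.
\end{proof}

\begin{proposition}\label{cordes}
There is a universal $\theta_0>0$ with the following property. Let $R$ and $S$ be algebraic curvature tensors with $\theta(R)\leq\theta_0$.
\begin{enumerate}
\item If $c^{2k-1}(R^{k-1}S)=0$ then $|cS|\leq\frac12|S|$.
\item If $n\geq2k+2$ and $R^{k-1}S=0$ then $S=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $S=W'+gz'+\kappa'g^2/2$ and $\Sigma=|W'|+n|z'|+n^2|\kappa'|$. In either case (\ref{one}) gives $\tau(R^{k-1}Su)=0$ for all symmetric $u$. We apply (\ref{first}) to each of the three parts of $S$, with $l=k-1$ and $p+j=3$, and cancel the common factor $(\kappa/2)^{k-1}(n-3)!/(n-2k-1)!$. The choices $u=z'$ and $u=g$ give, respectively,
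$$
(n-2)|z'|^2=O(\theta)\,\Sigma\,|z'|,\qquad n(n-1)(n-2)\kappa'=O(\theta)\,n\,\Sigma .
$$
Hence $n|z'|+n^2|\kappa'|=O(\theta)\Sigma$, and for small $\theta$ it follows that
\begin{equation}\label{graph}
|cS|\leq n|z'|+n^2|\kappa'|=O(\theta)|W'|.
\end{equation}
Since $|W'|\leq|S|$, the first item follows.

For the second, apply (\ref{first}) with $p+j=4$ to $\tau(R^{k-1}SW')=0$. By (\ref{two}) we have $\tau(W'W')=|W'|^2$ and $\tau(z'W')=\tau(W')=0$. Thus $|W'|^2=O(\theta)\Sigma|W'|=O(\theta)|W'|^2$. So $W'=0$, and $S=0$ by (\ref{graph}).
\end{proof}

We fix $\theta_0$ so small that, in addition, Lemma \ref{expand} applies and the term $O(\theta)$ in (\ref{first}) has absolute value at most $1/2$ whenever $\theta\leq\theta_0$.

\section{The proof of Theorems \ref{main} and \ref{main2}}

We first check that the curvature conditions imply the hypothesis of Proposition \ref{cordes}.

\begin{proposition}\label{small}
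If $\eta$ is small enough and $N$ is large enough, then every $2k$-Einstein algebraic curvature tensor $R$ such that $R$ or $-R$ satisfies {\rm (A)}, {\rm (B)} or {\rm (C)} has $\theta(R)\leq\theta_0$.
\end{proposition}

Changing the sign or the scale of $R$ affects neither $\theta$ nor the $2k$-Einstein condition. So we may assume that $R$ itself satisfies the condition, with $\mu=1$.

\begin{proof}[Proof under {\rm (A)}]
Pinching controls the Weyl term in (\ref{theta}), but gives only $O(\eta k/\sqrt n)$ for the Ricci term. We improve on this by a convexity argument of Kempf-Ness type \cite{KN}.

For $w$ symmetric and trace-free, let $R[w]=e^{\hat w/2}\circ R\circ e^{\hat w/2}$ be the pull-back of $R$ by $e^{w/2}\in SL(V)$. If $w_i$ are the eigenvalues of $w$ then
$$
\tau(R[w])\geq(1-\eta)\sum_{i<j}e^{w_i+w_j},
$$
which tends to infinity with $|w|$. Choose $w$ minimizing $\tau(R[w])$. By the polar decomposition, $R_0=R[w]$ minimizes $\tau$ on its $SL(V)$-orbit, so $cR_0$ is a multiple of $g$.

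Let $\mu_1\geq\cdots\geq\mu_n$ be the eigenvalues of $e^w$ and let $m=\mu_2+\cdots+\mu_{n-1}$, so that $m\geq3\mu_n$. In an eigenbasis, $(cR_0)_{ii}=\mu_i\sum_{j\neq i}\mu_jK_{ij}$, where $K_{ij}\in[1-\eta,1]$ are sectional curvatures of $R$. Comparing $i=1$ with $i=n$ gives $(1-\eta)\mu_1(\mu_n+m)\leq\mu_n(\mu_1+m)$, whence $(1-4\eta/3)\mu_1\leq\mu_n$. Thus $\|w\|=O(\eta)$.

Put $u=-w$ and $R_t=R_0[tu]$ for $0\leq t\leq1$, so that $R_1=R$. Then $\|R_t-g^2/2\|=O(\eta)$, and the components of $R_t$ satisfy $\kappa_t=1+O(\eta)$ and $|W_t|=O(n\eta)$. Consequently
$$
\theta(R_t)\leq\zeta(t)+O(\eta),\qquad\mbox{where}\quad\zeta(t)=\frac{k|z_t|}{(n-1)\kappa_t}.
$$
We claim that $\zeta(1)<\eta$, which will finish the proof. As $\zeta(0)=0$, we may assume $u\neq0$.

For trace-free symmetric $y$ we have $\langle\hat u,\hat y\rangle=(n-2)\langle u,y\rangle$ on $\Lambda^2V$, and
$$
(n-2)\langle\dot z_t,y\rangle=\tfrac12\langle F_u(R_t),\hat y\rangle=\langle\hat u,\hat y\rangle+O(\eta)|\hat u||\hat y|.
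$$
Hence $z_t=t\,(u+O(\eta)|u|)$, and so $\langle z_t,u\rangle\geq\frac12|z_t||u|$.

The function $f(t)=\tau(R_t^k)=\langle R_0^k,e^{t\hat u}\rangle$ is convex, because $R_0^k\geq0$. Its derivative is $f'(t)=\langle R_t^k,\hat u\rangle=-\tau(R_t^ku)$, and $f'(1)=0$ by (\ref{ein}). Thus $f'\leq0$ on $[0,1]$. If the claim were false, we would have $\zeta(t)=\eta$ for some $t\in(0,1]$. Then $\theta(R_t)=O(\eta)$, and (\ref{second}) shows that $f'(t)$ is at least a positive multiple of $(\eta+O(\eta^2))|u|$. For small $\eta$ this is positive, a contradiction.
\end{proof}

\begin{proof}[Proof under {\rm (B)}]
Let $E=R-g^2/2$. By polarization,
\begin{equation}\label{polar}
E(x\wedge y,x'\wedge y')=O(\eta')\qquad\mbox{for all unit vectors }x,y,x',y'.
\end{equation}
Each of the $n\times n$ matrices $E(e_i\wedge e_j,\cdot\wedge\cdot)$ thus has operator norm $O(\eta')$, and $\|cE\|=O(n\eta')$. Hence $|E|+|cE|=O(n^{3/2}\eta')$ and $\theta=O(k\eta'/\sqrt n)=O(\eta)$.
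\end{proof}

\begin{proof}[Proof under {\rm (C)}]
If $B\geq0$ is an algebraic curvature tensor, its Weitzenb\"ock operator $\widehat{cB}-2\hat B$ on $\Lambda V$ is nonnegative \cite{GM}. Thus
\begin{equation}\label{gm}
0\leq\hat B\leq\tfrac12\widehat{cB},\qquad M_B\leq\tau(B).
\end{equation}
Let $\ell=\|cR\|$. On $\Lambda^2V$, (\ref{gm}) gives $\|R\|\leq\ell$, so that
\begin{equation}\label{hs}
|W|^2\leq|R|^2\leq\ell s/2,\qquad|cR|^2\leq\ell s .
\end{equation}
We will show that $\ell\leq3s/n$. Then $\theta\leq4k/\sqrt n\leq4/\sqrt N$, as desired.

Since $\lambda\neq0$, we may set $\rho=R^k/\tau(R^k)\geq0$. Let $\gamma=2k/n$. By (\ref{ein}) we have $\langle\rho,\hat u\rangle=\gamma\tr u$, so (\ref{gm}) gives
\begin{equation}\label{rhoB}
0\leq\langle\rho,\hat B\rangle\leq\gamma\,\tau(B)
\end{equation}
for every algebraic curvature tensor $B\geq0$.

Let $v$ be a unit eigenvector of $cR$ with eigenvalue $\ell$, and let $P=\widehat{v\otimes v}$. This is an orthogonal projection of $\Lambda V$ commuting with $\widehat{cR}$. Split $R=B_0+B_1+2B_2$, where
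$$
B_0=(1-P)\circ R\circ(1-P),\qquad B_1=P\circ R\circ P,
$$
and $2B_2$ is the off-diagonal part. Here $B_0$ is the restriction of $R$ to $v^\perp$, and $B_1$ is the product of $v\otimes v$ with the Jacobi operator of $v$. Both are nonnegative algebraic curvature tensors, with $\tau(B_0)\leq s/2$ and $\tau(B_1)=\ell$. Since $R\geq0$, we have $\pm2B_2\leq tB_1+t^{-1}B_0$ for every $t>0$. Hence, by (\ref{rhoB}), the number $\sigma=\langle\rho,\hat B_2\rangle$ satisfies
\begin{equation}\label{sigma}
|\sigma|\leq\gamma\sqrt{\ell s/2}.
\end{equation}

As composition with $P$ on the left is a derivation, $(P\circ\rho)R=k\rho\,(P\circ R)$. The symmetric part of $P\circ R$ is $B_1+B_2$. Taking traces and using (\ref{two}), we get
$$
\langle P\circ\rho,M_R\rangle=k\langle\rho,M_{B_1+B_2}\rangle .
$$
The off-diagonal part of $M_R$ with respect to $P$ is $2\hat B_2$. So, by (\ref{gm}), the left-hand side is
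$$
\langle P\circ\rho\circ P,M_R\rangle+\sigma\leq\gamma s/2+\sigma .
$$
The right-hand side is
$$
k\big(\ell-2\gamma\ell+\langle\rho,\hat B_1\rangle+\sigma\big)\geq k\big((1-2\gamma)\ell+\sigma\big).
$$
It follows that $(1-2\gamma)\ell\leq s/n+|\sigma|$. Now $n\geq8k^2$ gives $\gamma\leq1/8$ and $\gamma^2\leq1/(2n)$, so (\ref{sigma}) yields $|\sigma|\leq\ell/4+s/(4n)$. Therefore $\ell\leq5s/(2n)$.
\end{proof}

\begin{remark}\label{sym}
A locally irreducible, locally symmetric space is Einstein and $2k$-Einstein, and its curvature operator is semidefinite. By (\ref{hs}), applied to $\pm R$ with $\ell=|s|/n$, it has $\theta\leq k/\sqrt n$. If $n\geq Nk^2$ then (\ref{first}) with $\alpha=\beta=1$ gives $\lambda\neq0$, so $R$ or $-R$ satisfies (C).
\end{remark}

We can now prove Theorems \ref{main} and \ref{main2}. Differentiating $c^{2k-1}R^k=\lambda g$ covariantly gives $c^{2k-1}(R^{k-1}\nabla_xR)=0$ for every vector $x$. By Propositions \ref{small} and \ref{cordes},
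\begin{equation}\label{grad}
|\nabla cR|^2\leq\tfrac14|\nabla R|^2 .
\end{equation}
On any closed Riemannian manifold one has the Bochner identity (see \cite{T} and \cite[Section 9.4]{P})
$$
\int_X\Big(|\nabla R|^2+\frac12{\mathcal Q}\Big)\nu_g=\int_X\sum_{i<j}\sum_l\big(\nabla_i(cR)_{jl}-\nabla_j(cR)_{il}\big)^2\nu_g .
$$
Here ${\mathcal Q}=\sum_{a,b}R_{ab}\langle\Xi_aR,\Xi_bR\rangle$, where $\{\Xi_a\}$ is an orthonormal basis of $\Lambda^2T_xX$, acting on tensors by infinitesimal rotations. The integrand on the right is at most $2|\nabla cR|^2$, so (\ref{grad}) gives
\begin{equation}\label{boch}
\int_X\big(|\nabla R|^2+{\mathcal Q}\big)\nu_g\leq0 .
\end{equation}

Under (A) or (C) we have ${\mathcal Q}\geq0$, hence $\nabla R=0$ and ${\mathcal Q}=0$. At a point where $R>0$, this forces $\Xi_aR=0$ for all $a$. The curvature is then constant at that point, and therefore on all of $X$.

Under (B), normalize $\mu=1$ at a given point and write $R=g^2/2+E$ and $T=R-\kappa g^2/2$. Since $\Xi_aR=\Xi_aT$,
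$$
{\mathcal Q}=\sum_a|\Xi_aT|^2-\sum_{a,b}E_{ab}\langle\Xi_a\Xi_bT,T\rangle .
$$
The Casimir operator has eigenvalue $2n$ on trace-free symmetric tensors and $4(n-1)$ on Weyl tensors, so the first sum is at least $2n|T|^2$. On $4$-tensors, $\sum E_{ab}\Xi_a\Xi_b$ is a sum of sixteen operators. Up to sign, four of them act on one slot by $cE$, and the others act on two slots by the bilinear form $(x\otimes y,x'\otimes y')\mapsto E(x\wedge x',y\wedge y')$. By (\ref{polar}) and the singular value decomposition in $V\otimes V$, each has norm $O(n\eta)$. Hence ${\mathcal Q}\geq n|T|^2$ for small $\eta$, and (\ref{boch}) gives $T=0$. This completes the proof of Theorems \ref{main} and \ref{main2}.

\section{The proof of Theorems \ref{main3} and \ref{main4}}

Let $D=\sum_i(e_i\otimes1)\nabla_{e_i}$ and $\tilde D=\sum_i(1\otimes e_i)\nabla_{e_i}$, so that $DR=\tilde DR=0$. By \cite{L2}, the linearization of the curvature tensor is
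$$
\dot R_gh=-\tfrac14(D\tilde D+\tilde DD)h+\tfrac14F_h(R).
$$
The bundle map $b_t=(1+th)^{-1/2}$ pulls $g_t=g+th$ back to $g$. Set
$$
S_h=\frac d{dt}\Big|_{t=0}b_t^*R_{g_t}=-\tfrac14(D\tilde D+\tilde DD)h-\tfrac14F_h(R).
$$
Differentiating $b_t^*{\mathcal R}^{(2k)}_{g_t}=c^{2k-1}(b_t^*R_{g_t})^k$ at a $2k$-Einstein metric, we find
\begin{equation}\label{lin}
{\mathcal L}^{(2k)}_gh=k\,c^{2k-1}(R^{k-1}S_h).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
We claim that $h\mapsto({\mathcal L}^{(2k)}_gh,\delta_g^*\delta_gh)$ has injective symbol. Let $h$ lie in the kernel of the symbol at a unit covector $\xi$. Then $h(\xi,\cdot)=0$ and, by (\ref{lin}), the curvature tensor $S=(\xi\otimes\xi)h$ satisfies $c^{2k-1}(R^{k-1}S)=0$. Now $|S|=|h|$, while $cS=h+(\tr h)\,\xi\otimes\xi$ has norm at least $|h|$. Propositions \ref{small} and \ref{cordes} give $h=0$, proving the claim.

By the elliptic estimate, the restriction of ${\mathcal L}^{(2k)}_g:H^r\to H^{r-2}$ to
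$$
T_g\mathfrak S_g=\Big\{h;\ \delta_gh=0,\ \int_X\tr h\,\nu_g=0\Big\}
$$
has closed range and a finite dimensional kernel of smooth tensors. This kernel is $\mathfrak D^{(2k)}_{[g]}$.

The rest is Koiso's argument \cite{K2}, \cite[Chapter 12]{B}, also used in \cite{dLS}. The slice $\mathfrak S_g$ is a real analytic Hilbert manifold, and ${\mathcal E}_{2k}(X)_g$ is the zero set of the analytic map
$$
{\mathcal G}:\mathfrak S_g\to H^{r-2},\qquad{\mathcal G}(g')={\mathcal R}^{(2k)}_{g'}-\frac{(2k)!}n{\mathcal A}^{(2k)}(g')\,g' .
$$
Since $g$ is critical for ${\mathcal A}^{(2k)}$, the differential of ${\mathcal G}$ at $g$ is ${\mathcal L}^{(2k)}_g$. If $\pi$ is the orthogonal projection onto its range, then $\pi\circ{\mathcal G}$ is a submersion at $g$. So $(\pi\circ{\mathcal G})^{-1}(0)$ is, near $g$, an analytic manifold with tangent space $\mathfrak D^{(2k)}_{[g]}$, and ${\mathcal G}^{-1}(0)$ is an analytic subset of it.
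\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
By Remark \ref{sym}, $-R$ satisfies (A) or (C) in all three cases. Thus $\check R=-R$ is nonnegative, $\tau(\check R^k)>0$ and $\theta\leq\theta_0$. By Theorem \ref{main3} it is enough to show that $\mathfrak D^{(2k)}_{[g]}=0$.

For symmetric $2$-tensors $h,u$ let
$$
Q(h,u)=(-1)^k\int_X\tau(R^{k-1}S_hu)\,\nu_g .
$$
By (\ref{lin}) and (\ref{one}), $Q(h,\cdot)=0$ whenever ${\mathcal L}^{(2k)}_gh=0$. If $\omega$ has bidegree $(p-1,p)$ then $\tau(D\omega)$ is a divergence. Since $DR=0$, it follows that
$$
\int_X\tau\big(R^{k-1}(D\tilde Dh)u\big)\nu_g=\int_X\tau\big(R^{k-1}\tilde Dh\,Du\big)\nu_g .
$$
By transposition, the term with $\tilde DDh$ has the same value, and this value is symmetric in $h$ and $u$. Using also $kR^{k-1}F_h(R)=F_h(R^k)$, (\ref{one}) and (\ref{ein}), we obtain
\begin{align}
Q(h,u)={}&\frac12\int_X\tau\big(\check R^{k-1}\tilde Dh\,Du\big)\nu_g\nonumber\\
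&+\frac1{2k}\int_X\Big(\langle\check R^k,\hat h\circ\hat u\rangle-\frac{2k}n\tau(\check R^k)\tr h\,\tr u\Big)\nu_g.\label{Q}
\end{align}
In particular $Q$ is symmetric, and no derivative of the curvature appears in it.

Suppose that $h_0$ is trace-free and divergence free. Then $Dh_0$ and its transpose $\tilde Dh_0$ are trace-free. For any $(2,1)$-form $\alpha$ one has $\tau(\alpha^t\alpha)=|\alpha|^2-|c\alpha|^2$, so $\tau(\tilde Dh_0\,Dh_0)=|Dh_0|^2$. By (\ref{first}) and the choice of $\theta_0$, the first integrand in (\ref{Q}) is nonnegative for $h=u=h_0$. Hence
\begin{equation}\label{tt}
Q(h_0,h_0)\geq\frac1{2k}\int_X\langle\check R^k,\hat h_0\circ\hat h_0\rangle\,\nu_g\geq0 .
\end{equation}
On the other hand, for a function $f$ we have $\tilde D(fg)\,D(fg)=-g^2(df\otimes df)$. Since products of nonnegative forms are nonnegative, (\ref{Q}) gives
\begin{equation}\label{conf}
Q(fg,fg)\leq-(n-2k)\int_X\tau(\check R^k)f^2\,\nu_g\leq0 .
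\end{equation}

Now let $h\in\mathfrak D^{(2k)}_{[g]}$. As the conformal Killing operator has injective symbol, we can write $h=h_0+fg+\delta_g^*\xi$ with $h_0$ trace-free and divergence free \cite{BE}. By diffeomorphism invariance, ${\mathcal L}^{(2k)}_g\delta_g^*\xi=0$. Hence
$$
0=Q(h_0+fg,h_0-fg)=Q(h_0,h_0)-Q(fg,fg).
$$
From (\ref{tt}) and (\ref{conf}) we conclude that $f=0$ and $\hat h_0\circ R^k=0$. It remains to show that $h_0=0$, for then $h=\delta_g^*\xi$ is divergence free and so vanishes.

In the first case $\check R^k$ is positive definite. Thus $\hat h_0=0$ on $\Lambda^{2k}$, and $h_0=0$ because $2k<n$.

In the other two cases, $kR^{k-1}F_{h_0}(R)=F_{h_0}(R^k)=0$, so the second item of Proposition \ref{cordes} gives $F_{h_0}(R)=0$. Pairing with $\hat h_0$, we get
$$
0=\tau(\hat h_0\circ R\circ\hat h_0)=\sum_{i<j}K_{ij}(h_i+h_j)^2,
$$
where $h_i$ are the eigenvalues of $h_0$ and $K_{ij}$ are the sectional curvatures in an eigenbasis. If all $K_{ij}<0$, this gives $h_0=0$.

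In the locally symmetric case we argue as in \cite{K1}. Since $R\leq0$, the last identity gives $\hat h_0\circ R=0$. This says that $h_0$ anticommutes with the image of $R$, which is the holonomy algebra $\mathfrak k$. Then $h_0\circ h_0$ commutes with $\mathfrak k$ and is a scalar, by irreducibility. If $h_0\neq0$, it is therefore invertible. As it both commutes and anticommutes with $[\mathfrak k,\mathfrak k]$, the algebra $\mathfrak k$ is abelian. This is impossible for an irreducible representation of dimension $n>2$.
\end{proof}

\section{Further comments and questions}

The constants $\eta$ and $N$ can be extracted from the proofs, but we have made no attempt to optimize them. We do not know whether Theorem \ref{main2} holds in the range $2k<n<Nk^2$, where we have only the pinched version, Theorem \ref{main}.

Some restriction is needed for the ellipticity on which our method relies. Take $n=5$ and $k=2$, and let $R$ be diagonal in the basis $e_i\wedge e_j$, with $K_{ij}=1$ if $j-i\equiv\pm1\pmod 5$ and $K_{ij}=t>0$ otherwise. Then $R^2=2(1+t+t^2)\,g^4/4!$, so $R$ is $4$-Einstein with positive curvature operator. For $h=\sum_{i\leq4}h_i\,e_i\otimes e_i$, the equation $R\,(e_5\otimes e_5)\,h=0$ is a $4\times4$ linear system with determinant
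$$
(t^2-3t+1)(t^2+t+1).
$$
At $t=(3-\sqrt5)/2\approx0.38$ the symbol therefore has a kernel that does not come from diffeomorphisms. In particular, even a strictly quarter-pinched curvature operator does not guarantee ellipticity. This example is only algebraic, and it would be interesting to know whether there is a closed $4$-Einstein five-manifold with positive curvature operator and nonconstant curvature.

Finally, Theorem \ref{main3} applies to irreducible symmetric spaces of compact type with $n\geq Nk^2$, and by Theorem \ref{main2} any $2k$-Einstein deformation of such a space that is not locally symmetric must leave the cone of nonnegative curvature operators. Deciding which of these spaces are rigid remains an open problem.

\end{document}
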